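\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\F}{\mathcal F}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\nm}[3]{\|#1\|_{L^{#2}\text{-}L^{#3}}}

\title{Convex Symbols and the Exact Range of\\ $L^p$-$L^q$ Estimates for Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a homogeneous elliptic polynomial of order $m\ge4$ with a convex level hypersurface. We find all pairs $(p,q)$, endpoints included, for which $e^{itP(D)}$ maps $L^p$ into $L^q$. The range is the same as for $P=|\xi|^m$, whatever the dimension and the type of the hypersurface. Convexity can be dropped in dimension two, but not in dimensions four and higher. As an application, we enlarge the class of potentials for which $iP(D)+V$ is known to generate an integrated group on $L^p$, and lower the order of integration by one.
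\end{abstract}

\section{Introduction}

We study the Schr\"odinger equation
\[
\frac{\partial u}{\partial t}=(iP(D)+V)u,\qquad u(0,\cdot)=u_0\in L^p(\R^n), \tag{$*$}
\]
where $D=-i\nabla$, $V$ is a potential, and $P$ is a homogeneous polynomial of even order $m\ge4$ that is positive away from the origin. The basic question is for which $p,q$ the free solution operator $e^{itP(D)}$ maps $L^p$ into $L^q$. It is tied to the geometry of
\[
\Sigma=\{\xi\in\R^n\mid P(\xi)=1\}.
\]
For $\tau>2$, let $\Delta(\tau)$ be the closed quadrilateral with vertices
\[
(\tfrac12,\tfrac12),\quad(1,\tfrac1\tau),\quad(1,0),\quad(\tfrac1{\tau'},0),
\]
from which the second and fourth vertices are removed. Put $\tau_0=\frac{2(m-1)}{m-2}$.

If the Gaussian curvature of $\Sigma$ never vanishes, the work of Miyachi \cite{Mi} shows that the admissible points $(\frac1p,\frac1q)$ form $\Delta(\tau_0)$. Nondegenerate inhomogeneous symbols are treated in \cite{BE,KAY,HHZ}. Zheng, Yao and Fan \cite{ZYF} allowed the curvature to vanish. For convex $\Sigma$ of type $k$, meaning that tangent lines have contact of order at most $k\le m$, they proved
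\[
\F^{-1}(e^{iP})(x)=O(|x|^{-h}),\qquad h=\frac{m-2}{2(m-1)}+\frac{(m-k)(n-1)}{k(m-1)}.
\]
From this they obtained the $L^p$-$L^q$ estimate on $\Delta(n/h)$, apart from the two open edges ending at $(\frac12,\frac12)$. One has $n/h>\tau_0$ whenever $k>2$, and $n/h=n\tau_0$ for $k=m$. Ding and Yao \cite{DY} and Deng and Meng \cite{DM} later developed $H^p$-$H^q$ estimates for convex hypersurfaces of finite type. To our knowledge, the exact range for a general convex $\Sigma$ has remained undetermined.

Our main result, Theorem 2.5, is that \emph{the range is exactly $\Delta(\tau_0)$ for every convex $\Sigma$}. The same holds for all convex polynomials with elliptic principal part. Such a result cannot come from a better value of $h$. For $P=\sum\xi_j^m$ the rate $|x|^{-h}$ is attained along the axes, although the kernel, being a tensor product, lies in $L^q$ for all $q>\tau_0$. One has to control how often the Hessian of $P$ is small.

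We do this by a sharp bound for the joint distribution of the eigenvalues of the Hessian. That bound yields a weighted Fourier inequality, which is what reaches the edges of $\Delta(\tau_0)$. The relation between integrability of Fourier transforms and negative powers of curvature goes back to Randol \cite{Ra} and Svensson \cite{Sv}, and our use of semialgebraic sets is in the spirit of the quantitative Sard theory of \cite{YC}.

The other ingredient is a damped kernel estimate, proved by the method of Bruna, Nagel and Wainger \cite{BNW}. Interpolation of damped oscillatory integrals is a familiar device \cite{CDMM,KPV}. The natural damping factor, the square root of the Hessian determinant, does not give the optimal decay for all convex phases (see \cite{CDMM,LO}). We therefore use a smooth substitute for it.

Section 2 states these two ingredients and derives the main theorem from them. They are proved in sections 3 and 4. Section 5 examines the convexity assumption. It is superfluous for $n=2$, while the theorem is false without it when $(n-3)(m-2)>2$. We do not settle the nonconvex cases $n=3$ and $n=m=4$. Section 6 treats $(*)$ with a potential and compares our results with those of \cite{ZYF}.

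In all that follows, $n\ge2$ and $m\ge4$ is even. We write $p'$ for the conjugate index, $|E|$ for Lebesgue measure, and $a\approx b$ for $ca\le b\le Ca$. The norm $\nm{T}{p}{q}$ is the best constant in $\|Tf\|_{L^q}\le C\|f\|_{L^p}$ for Schwartz functions $f$.

\section{$L^p$-$L^q$ estimates for the free equation}

\begin{definition}
The class $\mathcal C_m$ consists of the real convex polynomials $P$ of degree $m$ on $\R^n$ whose principal part satisfies $P_m(\eta)\ge c_0|\eta|^m$ for some $c_0>0$.
\end{definition}

If $P$ is homogeneous and $\Sigma$ is convex, then $P^{1/m}$ is the Minkowski functional of a convex body, so $P\in\mathcal C_m$. The constants in our upper bounds for $P\in\mathcal C_m$ depend only on $n$, $m$, $c_0$ and the exponents.

Let $\lambda_1(\xi)\ge\dots\ge\lambda_n(\xi)\ge0$ be the eigenvalues of the Hessian matrix $P''(\xi)$, and let $H=\det P''$. With $\nabla_\eta=\langle\eta,\nabla\rangle$, set
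\begin{gather*}
\phi_\xi(\eta)=P(\xi+\eta)-P(\xi)-\langle\nabla P(\xi),\eta\rangle=\sum_{l=2}^m\frac{\nabla^l_\eta P(\xi)}{l!},\\
w(\xi)=\int_{\R^n}e^{-\phi_\xi(\eta)}\,d\eta .
\end{gather*}
The damping factor will be $1/w$. The first assertion below is the inequality for convex polynomials used in \cite{BNW}.

\begin{proposition}
Let $P\in\mathcal C_m$. For all $\xi,\eta\in\R^n$,
\begin{gather}
\phi_\xi(\eta)\approx\sum_{l=2}^m|\nabla_\eta^lP(\xi)|,\label{coef}\\
|\nabla P(\xi+\eta)-\nabla P(\xi)|\ge c|\eta|^{m-1},\label{expand}\\
w(\xi)\le C\prod_{j=1}^n(1+\lambda_j(\xi))^{-1/2}.\label{wup}
\end{gather}
Moreover, $\nabla P$ is a bijection of $\R^n$.
\end{proposition}

\begin{proof}
The polynomial $g(r)=\phi_\xi(r\eta)$ is convex and $g(0)=g'(0)=0$. Hence $g(1)=\max_{[0,1]}|g|$, and \eqref{coef} follows because all norms on polynomials of degree $\le m$ are equivalent. The term $l=m$ gives $g'(1)\ge g(1)\ge c|\eta|^m$, and so \eqref{expand}. The terms $l=2$ and $l=m$ give
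\[
\phi_\xi(\eta)\ge c\langle(I+P''(\xi))\eta,\eta\rangle-C,
\]
and so \eqref{wup}. Finally, $\nabla P$ is injective by \eqref{expand}. It is surjective since $P-\langle x,\cdot\rangle$ attains its minimum for every $x$.
\end{proof}

\begin{theorem}
Let $P\in\mathcal C_m$.

{\rm(a)} For all $t_1,\dots,t_n>0$,
\[
|\{\xi\mid\lambda_j(\xi)\le t_j\ \text{for }1\le j\le n\}|\le C(t_1\cdots t_n)^{1/(m-2)}.
\]

{\rm(b)} If $0<\alpha<\frac1{m-2}$ and $\frac1r=\frac{1+(m-2)\alpha}2$, then
\[
\int_{\R^n}|\hat f(\xi)|^2H(\xi)^{-\alpha}\,d\xi\le C\|f\|_{L^r}^2\quad\text{for }f\in\mathcal S(\R^n).
\]
\end{theorem}

Fix $\chi\in C_0^\infty(\R^n)$ equal to 1 near the origin, and put $\chi_\varepsilon(\xi)=\chi(\varepsilon\xi)$.

\begin{theorem}
Let $P\in\mathcal C_m$ and $N=(m+1)n+1$. For $|\re z|\le1$, $0<\varepsilon\le1$ and $\xi\in\R^n$,
\[
|\F^{-1}(\chi_\varepsilon w^{-z}e^{iP})(-\nabla P(\xi))|\le C(1+|z|)^Nw(\xi)^{1-\re z}.
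\]
The kernel $K=\F^{-1}(e^{iP})$ is a function, and $|K(-\nabla P(\xi))|\le Cw(\xi)$.
\end{theorem}

We postpone both proofs and turn to the main result. Note that $\Delta(\tau_0)$ is the set of $(\frac1p,\frac1q)\in[0,1]^2$ with
\begin{equation}\label{range}
\frac1p+\frac{m-1}q\le\frac m2\le\frac{m-1}p+\frac1q,\qquad(p,q)\ne(1,\tau_0),\ (\tau_0',\infty).
\end{equation}

\begin{theorem}
Let $P\in\mathcal C_m$ and $1\le p,q\le\infty$. If $(\frac1p,\frac1q)\in\Delta(\tau_0)$, then
\[
\nm{e^{itP(D)}}pq\le C|t|^{\frac nm(\frac1q-\frac1p)}\quad\text{for }t\ne0.
\]
Otherwise $\nm{e^{itP(D)}}pq=\infty$ for every $t\ne0$. This last assertion does not require convexity.
\end{theorem}

\begin{proof}
The norm is unchanged when $t$ is replaced by $-t$, or $(p,q)$ by $(q',p')$. For $t>0$, the polynomial $tP(t^{-1/m}\xi)$ has the same principal part as $P$, and it is convex if $P$ is. By scaling we may therefore take $t=1$.

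Step 1. Let $p=1$ and $\tau_0<q<\infty$. Substitute $x=-\nabla P(\xi)$, and use Theorem 2.4 and \eqref{wup}:
\[
\int|K(x)|^q\,dx\le C\int w^qH\,d\xi\le C\int\prod_{j=1}^n(1+\lambda_j)^{1-q/2}\,d\xi.
\]
Split $\R^n$ according to the dyadic sizes of the numbers $1+\lambda_j$. By Theorem 2.3(a), the last integral is at most
\[
C\Big(\sum_{\nu\ge0}2^{\nu(1-\frac q2+\frac1{m-2})}\Big)^n.
\]
This is finite, since $\tau_0=2+\frac2{m-2}$. Also $K\in L^\infty$, since $w\le C$. Young's inequality now gives the estimate for $p=1$ and $\tau_0<q\le\infty$.

Step 2. Take $\alpha$ and $r$ as in Theorem 2.3(b). Let $T_z$ be the operator with multiplier $\chi_\varepsilon w^{-z}e^{iP}$. For fixed $\varepsilon$, this family is analytic and uniformly bounded on $L^2$ in the strip $-\alpha\le\re z\le1$. As $w^2\le CH^{-1}$, Theorems 2.3(b) and 2.4 give
\begin{align*}
\nm{T_z}r2&\le C&&\text{for }\re z=-\alpha,\\
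\nm{T_z}1\infty&\le C(1+|z|)^N&&\text{for }\re z=1.
\end{align*}
By Stein's interpolation theorem \cite[Ch.~V]{SW}, $\nm{T_0}pq\le C$ uniformly in $\varepsilon$, where
\[
\frac1p=\frac{1+m\alpha}{2(1+\alpha)},\qquad\frac1q=\frac1{2(1+\alpha)}.
\]
Letting $\varepsilon\to0$ gives the same bound for $e^{iP(D)}$. As $\alpha$ runs through $(0,\frac1{m-2})$, these points fill the open edge from $(\frac12,\frac12)$ to $(1,\frac1{\tau_0})$.

Step 3. The case $p=q=2$ is Plancherel's theorem. The points obtained so far and their duals have convex hull $\Delta(\tau_0)$. The Riesz-Thorin theorem completes the proof of the first assertion.

Step 4. For the converse we use only $P_m>0$ away from the origin. The map $\nabla P_m$ is onto, so by Sard's theorem $\det P_m''(\xi_*)\ne0$ for some $\xi_*\ne0$. Choose $\hat f\in C_0^\infty(\R^n\setminus\{0\})$ supported close to $\xi_*$ and equal to 1 near $\xi_*$. Put $f_R(x)=R^nf(Rx)$. Then
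\[
(e^{iP(D)}f_R)(R^{m-1}y)=(2\pi)^{-n}R^n\int e^{iR^m(R^{-m}P(R\xi)+\langle y,\xi\rangle)}\hat f(\xi)\,d\xi .
\]
The polynomials $R^{-m}P(R\,\cdot)$ tend to $P_m$. By stationary phase, the modulus of this expression is at least $cR^{n-nm/2}$ for large $R$ and all $y$ in a fixed ball about $-\nabla P_m(\xi_*)$. Hence
\begin{equation}\label{lower}
\|e^{iP(D)}f_R\|_{L^q}\ge cR^{n(\frac1p+\frac{m-1}q-\frac m2)}\|f_R\|_{L^p}.
\end{equation}
Boundedness thus forces the first inequality in \eqref{range}, and by duality the second.

Suppose finally that the operator is bounded for $(p,q)=(1,\tau_0)$. Testing on an approximate identity shows that $K\in L^{\tau_0}$. If $\hat g\in C_0^\infty$, then $g*f_R=0$ for large $R$, so
\[
\|K*f_R\|_{L^{\tau_0}}\le\|K-g\|_{L^{\tau_0}}\|f\|_{L^1}.
\]
Such $g$ are dense in $L^{\tau_0}$, so the left side tends to 0. This contradicts \eqref{lower}. Duality excludes $(\tau_0',\infty)$.
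\end{proof}

For $\re\lambda>0$ we have $(\lambda-iP(D))^{-1}=\int_0^\infty e^{-\lambda t}e^{itP(D)}dt$ on $\mathcal S(\R^n)$, and there is a similar formula for $\re\lambda<0$. Integrating the bound of Theorem 2.5 gives the following.

\begin{corollary}
Let $P\in\mathcal C_m$, $(\frac1p,\frac1q)\in\Delta(\tau_0)$ and $\frac1p-\frac1q<\frac mn$. Then
\[
\nm{(\lambda-iP(D))^{-1}}pq\le C|\re\lambda|^{\frac nm(\frac1p-\frac1q)-1}\quad\text{for }\re\lambda\ne0.
\]
\end{corollary}

\section{The proof of Theorem 2.3}

A subset of $\R^d$ has \emph{complexity at most $\kappa$} if it is a Boolean combination of at most $\kappa$ sets $\{F>0\}$, each $F$ a polynomial of degree at most $\kappa$. The complexity of a map is that of its graph. We call a set or map \emph{tame} if its complexity is bounded in terms of the dimensions, of $m$, and of the number and complexity of the given data. Constants may depend on these bounds, but never on the coefficients of the polynomials.

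We use three standard facts of semialgebraic geometry \cite[Chs.~2, 3, 6, 7]{vD}. They hold uniformly because the sets of a given complexity are the fibres of finitely many semialgebraic sets.

\begin{itemize}
\item[(S1)] A set defined from tame sets by a fixed first-order formula is tame. This covers projections, suprema, infima and derivatives. A tame subset of $\R$ is a union of at most $C$ points and intervals.
\item[(S2)] If $E\subset\R^a\times\R^b$ is tame, there is a tame map, defined on the projection of $E$ to $\R^a$, whose graph lies in $E$.
\item[(S3)] A tame map on an open set is $C^1$ on a tame open subset of full measure.
\end{itemize}

In particular, the $\lambda_j$ are tame. All cubes below have sides parallel to the axes.

\begin{lemma}
Let $E\subset\R^j$ be tame and contain no closed cube of side $\ell$. Then
\[
|E|\le C\ell\sum_{i=1}^j|\pi_iE|,
\]
where $\pi_i$ deletes the $i$-th coordinate and $|\R^0|=1$. Consequently, a tame subset of a cube of side $L$ with measure at least $\delta L^j$ contains a closed cube of side $c\delta L$.
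\end{lemma}

\begin{proof}
Let $E_0=E$ and $E_i=\{a\mid a+[0,\ell]e_i\subset E_{i-1}\}$. These sets are tame and decreasing, and $E_j$ is empty. A line parallel to $e_i$ meets $E_{i-1}$ in at most $C$ points and intervals. Each of them loses length at most $\ell$ on passing to $E_i$. Thus $|E_{i-1}\setminus E_i|\le C\ell|\pi_iE|$, and we sum over $i$.
\end{proof}

\begin{lemma}
Let $\pi:\R^n\to\R^j$ be the projection onto any $j$ of the coordinates. If $\pi(\{\lambda_j\le t\})$ contains a cube of side $\ell$, then $\ell\le Ct^{1/(m-2)}$.
\end{lemma}

\begin{proof}
By (S2) there is a tame map $\sigma$ from the open cube into $\{\lambda_j\le t\}$ with $\pi\sigma(y)=y$. By (S3) it is $C^1$ on a tame open set $U$ of full measure.

For $y\in U$ the range of $\sigma'(y)$ has dimension $j$. The eigenvectors of $P''(\sigma(y))$ belonging to $\lambda_j,\dots,\lambda_n$ span a space of dimension $n-j+1$. These two spaces meet nontrivially. So the range of $\sigma'(y)$ contains a unit vector $X(y)$ with
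\[
|P''(\sigma(y))X(y)|\le t.
\]
We choose $X$ tame by (S2). After removing a null set from $U$, it is continuous by (S3).

One of the $2n$ vectors $\pm e_i$, call it $e$, satisfies $\langle X,e\rangle\ge n^{-1/2}$ on a subset of $U$ of measure at least $\ell^j/2n$. By Lemma 3.1, this subset contains a closed cube of side $2T$ with $T=c\ell$. Since $|\pi X|\le1$, Peano's theorem gives a solution of $y'(s)=\pi X(y(s))$ on $[0,T]$ that starts at the centre of this cube and stays in it.

Put $\xi(s)=\sigma(y(s))$. If $X=\sigma'v$, then $\pi X=v$. Hence $\xi'(s)=X(y(s))$, and
\[
|\xi(T)-\xi(0)|\ge n^{-1/2}T,\qquad|\nabla P(\xi(T))-\nabla P(\xi(0))|\le tT.
\]
Now \eqref{expand} gives $cT^{m-1}\le tT$.
\end{proof}

\begin{proof}[Proof of Theorem 2.3(a)]
Let $E$ be the set in question. Let $v_j$ be the largest measure of a projection of $E$ onto $j$ coordinates, and put $v_0=1$. Since $E\subset\{\lambda_j\le t_j\}$, Lemmas 3.1 and 3.2 give $v_j\le Ct_j^{1/(m-2)}v_{j-1}$ for $1\le j\le n$. As $|E|=v_n$, the result follows.
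\end{proof}

Part (b) would follow from the Hausdorff-Young-Paley inequality if $H^{-1/(m-2)}$ were in weak $L^1$. That is false even for $P=\sum\xi_j^m$, so we apply the inequality in one variable at a time. For $G\ge0$ on $\R$, write $\|G\|_{1,\infty}=\sup_{s>0}s|\{G>s\}|$. The form we need is
\begin{equation}\label{paley}
\int_\R|\hat f|^2G^\gamma\le C_r\|G\|_{1,\infty}^\gamma\|f\|_{L^r(\R)}^2,\qquad1<r<2,\quad\gamma=\tfrac2r-1
\end{equation}
(see \cite[Theorem 1.11]{Ho}).

\begin{lemma}
Let $g_1,\dots,g_\nu\ge0$ be tame, bounded functions of bounded support on $\R$. Then
\[
\|g_1\cdots g_\nu\|_{1,\infty}\le C\sup_I\,|I|\prod_{i=1}^\nu\inf_Ig_i,
\]
where $I$ runs over the bounded open intervals.
\end{lemma}

\begin{proof}
We first show that if $g$ is tame and positive on a bounded interval $J$, then $\sup_{J'}g\le C\inf_{J'}g$ on some subinterval with $|J'|\ge c|J|$.

The graph of $g$ has no interior points, so the product of the nonzero polynomials describing it vanishes on it. Thus $\sum_la_l(t)g(t)^l=0$, where $l$ runs over a nonempty set of bounded integers and the $a_l$ are nonzero polynomials of bounded degree. Delete from $J$ the real parts of all complex zeros of the $a_l$. Let $J_1$ be the middle third of the longest remaining interval. Factorizing $a_l$ shows that $|a_l|\approx b_l$ on $J_1$ for some number $b_l>0$.

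At each $t\in J_1$, the two largest terms of the vanishing sum are comparable in modulus. Hence $g(t)\approx(b_l/b_{l'})^{1/(l'-l)}$ for some $l\ne l'$. So $J_1$ is covered by at most $C$ sets of the form $\{b/C\le g\le Cb\}$. By (S1), one of them contains an interval of length $c|J|$, as claimed.

Now $\{g_1\cdots g_\nu>s\}$ consists of at most $C$ points and intervals. Start with the longest interval and apply the claim to $g_1,\dots,g_\nu$ in turn. This produces an interval $I$ with $|I|\ge c|\{g_1\cdots g_\nu>s\}|$ and $\prod_i\inf_Ig_i\ge cs$.
\end{proof}

\begin{proposition}
Let $g_1,\dots,g_\nu\ge0$ be tame, bounded functions of bounded support on $\R^d$. Suppose that
\begin{equation}\label{joint}
s_1\cdots s_\nu\,|\{g_1\ge s_1,\dots,g_\nu\ge s_\nu\}|\le M\quad\text{for all }s_1,\dots,s_\nu>0.
\end{equation}
Then, with $r$ and $\gamma$ as in \eqref{paley},
\[
\int_{\R^d}|\hat f|^2(g_1\cdots g_\nu)^\gamma\,d\xi\le CM^\gamma\|f\|_{L^r}^2\quad\text{for }f\in\mathcal S(\R^d).
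\]
\end{proposition}

\begin{proof}
We use induction on $d$, for all $\nu$ and all complexities at once. The case $d=1$ follows from Lemma 3.3 and \eqref{paley}.

For $d>1$ write $\xi=(\xi',\xi_d)$. Let $\mu(\xi')$ be the supremum in Lemma 3.3 for the functions $g_i(\xi',\cdot)$. Where $\mu(\xi')>0$, use (S1) and (S2) to choose an interval $I(\xi')$ that attains at least half of this supremum and whose endpoints are tame functions of $\xi'$. Put
\[
h_0(\xi')=|I(\xi')|,\qquad h_i(\xi')=\inf_{I(\xi')}g_i(\xi',\cdot)\quad(1\le i\le\nu).
\]
Where $\mu(\xi')=0$, put all $h_i(\xi')=0$. The $h_i$ are tame, bounded and of bounded support. By Fubini's theorem,
\[
s_0\,|\{h_0\ge s_0,\dots,h_\nu\ge s_\nu\}|\le|\{g_1\ge s_1,\dots,g_\nu\ge s_\nu\}|.
\]
So these $\nu+1$ functions on $\R^{d-1}$ satisfy \eqref{joint} with the same $M$.

Let $G=h_0\cdots h_\nu$, and let $F(\xi',x_d)$ be the Fourier transform of $f$ in the first $d-1$ variables. We apply Lemma 3.3 and \eqref{paley} in the last variable, and then Minkowski's inequality with exponent $2/r>1$:
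\begin{align*}
\int|\hat f|^2(g_1\cdots g_\nu)^\gamma d\xi
&\le C\int G(\xi')^\gamma\Big(\int|F(\xi',x_d)|^r\,dx_d\Big)^{2/r}d\xi'\\
&\le C\Big(\int\Big(\int G(\xi')^\gamma|F(\xi',x_d)|^2\,d\xi'\Big)^{r/2}dx_d\Big)^{2/r}.
\end{align*}
By the induction hypothesis this is at most $CM^\gamma\|f\|_{L^r}^2$.
\end{proof}

\begin{proof}[Proof of Theorem 2.3(b)]
Let $g_j=\min\{R,\lambda_j^{-1/(m-2)}\}$ for $|\xi|\le R$, and $g_j=0$ elsewhere. The complexity of these functions is bounded independently of $R$. By part (a), they satisfy \eqref{joint} with $M=C$. Apply Proposition 3.4 with $\gamma=(m-2)\alpha$, and let $R\to\infty$ using monotone convergence.
\end{proof}

\section{The proof of Theorem 2.4}

Fix $\xi$. Apply John's ellipsoid theorem to the symmetric convex body
\[
\{\eta\mid\phi_\xi(\eta)+\phi_\xi(-\eta)\le1\}.
\]
It gives an invertible matrix $A$ such that this body lies between the images under $A$ of the balls of radii $1$ and $\sqrt n$ about the origin. Put $Q(y)=\phi_\xi(Ay)$. By \eqref{coef}, $Q\approx1$ on the unit sphere, the coefficients of $Q$ are bounded, and
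\begin{equation}\label{Q}
Q(y)\ge c|y|^2\quad\text{for }|y|\ge1.
\end{equation}
In particular $w(\xi)\approx|\det A|$. Let
\[
\rho_\xi(\eta)=\sum_{l=2}^m|\nabla_\eta^lP(\xi)|^{1/l}.
\]
This function is homogeneous of degree one in $\eta$, and $\rho_\xi(\eta)\ge c|\eta|$. By \eqref{coef} it is comparable to 1 when $|A^{-1}\eta|=1$. Hence $\rho_\xi(\eta)\approx|A^{-1}\eta|$.

\begin{lemma}
The function $w$ is smooth. For all $\xi,\eta,y\in\R^n$ and $j\ge0$,
\begin{gather}
|\nabla_\eta^jw(\xi)|\le C_jw(\xi)\rho_\xi(\eta)^j,\label{symbol}\\
c(1+|y|)^{-mn}\le\frac{w(\xi+Ay)}{w(\xi)}\le C(1+|y|)^{mn}.\label{temper}
\end{gather}
\end{lemma}

\begin{proof}
The bound $\phi_\xi(\eta)\ge c|\eta|^m$ justifies differentiation under the integral sign. We have
\[
w(\xi+Ay)=|\det A|\int e^{-Q_y(v)}dv,\qquad Q_y(v)=Q(y+v)-Q(y)-\langle\nabla Q(y),v\rangle.
\]
At $y=0$, each $y$-derivative of the integrand is $e^{-Q(v)}$ times a polynomial in $v$ with bounded coefficients. By \eqref{Q} its integral is bounded. Therefore $|\nabla^j_\eta w(\xi)|\le C_j|\det A||A^{-1}\eta|^j$, which is \eqref{symbol}.

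Next, $Q_y(v)\le C$ for $|v|\le(1+|y|)^{-m}$. This gives the lower bound in \eqref{temper}. For the upper bound, note that $Q_y\ge0$ and that \eqref{Q} implies
\[
Q_y(v)\ge c|v|^2-C(1+|y|)^m(1+|v|).
\]
The right side exceeds $|v|$ once $|v|\ge C'(1+|y|)^m$.
\end{proof}

In the integral defining $\F^{-1}(\chi_\varepsilon w^{-z}e^{iP})(-\nabla P(\xi))$, write the variable of integration as $\xi+rA\theta$ with $r>0$ and $|\theta|=1$. The phase becomes a constant plus $g(r):=Q(r\theta)$. Put
\[
a(r)=w(\xi)^z\,(\chi_\varepsilon w^{-z})(\xi+rA\theta).
\]
Since $|\det A|\approx w(\xi)$, it is enough to prove that, uniformly in $\theta$,
\begin{equation}\label{ray}
\Big|\int_0^\infty e^{ig(r)}a(r)r^{n-1}\,dr\Big|\le C(1+|z|)^N.
\end{equation}
Let $\psi$ be smooth, with $\psi=0$ for $r\le1$ and $\psi=1$ for $r\ge2$. The part of the integral carrying the factor $1-\psi$ is bounded, by \eqref{temper}.

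Now let $r\ge1$. By \eqref{Q}, convexity and \eqref{coef}, respectively,
\[
g(r)\ge cr^2,\qquad g'(r)\ge g(r)/r,\qquad|g^{(j)}(r)|\le C_jg(r)r^{-j}.
\]
Set $\mu(r)=g(r)^{1/2}/r$, so that $\mu\ge c\ge c/r$. Then
\[
|(1/g')^{(j)}|\le C_j\frac rg\,\mu^j,\qquad
\rho_{\xi+rA\theta}(A\theta)=\sum_{l=2}^m|g^{(l)}(r)|^{1/l}\le C\mu.
\]
The second inequality also gives $|A\theta|\le C\mu$, which controls the derivatives of $\chi_\varepsilon$ along the ray. Let $b=\psi ar^{n-1}$. Using \eqref{symbol} at the point $\xi+rA\theta$, the chain rule and \eqref{temper}, we obtain
\[
|b^{(j)}(r)|\le C_j(1+|z|)^jr^{mn+n-1}\mu^j.
\]

Let $Lb=i(b/g')'$. Integration by parts gives $\int e^{ig}b\,dr=\int e^{ig}L^Nb\,dr$. Each term of $L^Nb$ is a product of one derivative of $b$ and $N$ derivatives of $1/g'$, with orders adding up to $N$. Since $r\mu/g=g^{-1/2}\le C/r$, it follows that
\[
|L^Nb|\le C(1+|z|)^Nr^{mn+n-1-N}=C(1+|z|)^Nr^{-2}.
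\]
This proves \eqref{ray}.

The same majorants show that $\F^{-1}(\chi_\varepsilon e^{iP})$ converges pointwise and boundedly as $\varepsilon\to0$. It also converges to $K$ as a distribution, so the bound for $K$ follows. \hfill$\Box$

\section{Nonconvex hypersurfaces}

In this section $P$ is homogeneous and positive away from the origin, but $\Sigma$ need not be convex. Constants may depend on $P$. By Theorem 2.5, the range of $L^p$-$L^q$ estimates is contained in $\Delta(\tau_0)$.

\begin{theorem}
{\rm(a)} If $n=2$, the conclusion of Theorem 2.5 holds for every such $P$.

{\rm(b)} If $(n-3)(m-2)>2$, it fails for
\[
P(\xi)=(|\xi'|^2-\xi_n^2)^{m/2}+2\xi_n^m,\qquad\xi=(\xi',\xi_n).
\]
In fact, $\nm{e^{iP(D)}}1q=\infty$ in the nonempty range $\tau_0<q<2(n+m-2)/m$.
\end{theorem}

\begin{proof}
(a) Given a point of $\Sigma$, choose linear coordinates in which this point is $e_1$ and $e_2$ is tangent to $\Sigma$ there. Then
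\[
P=\xi_1^m+\sum_{l=k}^mc_l\xi_1^{m-l}\xi_2^l,\qquad c_k\ne0,\quad2\le k\le m.
\]
A multiplier in $C_0^\infty$ maps $L^p$ to $L^q$ whenever $p\le q$. By a finite partition of unity, it thus suffices to treat $ae^{iP}$. Here $a$ is smooth, homogeneous of degree zero for large $\xi$, and supported in $\{\xi_1\ge1,\ |\xi_2|\le\delta\xi_1\}$ with $\delta$ small.

Decompose $ae^{iP}$ smoothly into pieces on which $L_i/2\le|\xi_i|\le2L_i$. The $L_i$ are dyadic, $L_1\ge\frac12$ and $L_2\le4\delta L_1$. Call the corresponding operators $T_L$. After the substitution $\xi_i=L_iy_i$, the kernel of $T_L$ has the form
\[
L_1L_2\int e^{iL_1^m(y_1^m+\epsilon G(y)+uy_1)+ivy_2}\,b(y)\,dy,\qquad\epsilon=(L_2/L_1)^k,
\]
with $u,v\in\R$. The functions $b$ and $G$ have uniformly bounded derivatives, and $|\partial_2^2G|\approx1$, for $\frac14\le y_1,|y_2|\le4$.

If $my_1^{m-1}+u$ has no zero in $[\frac13,3]$, the $y_1$-integral is $O(L_1^{-m})$. Otherwise, stationary phase shows that it equals
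\[
L_1^{-m/2}e^{iL_1^m\Psi(y_2)+ivy_2}b_1(y_2)+O(L_1^{-m}).
\]
Here $b_1$ is bounded in $C^1$, and the critical value $\Psi$ satisfies $\Psi''=\epsilon\,\partial_2^2G+O(\epsilon^2)$. Since $L_1^m\epsilon\ge L_2^m$, van der Corput's lemma \cite[p.~334]{St} and the trivial bound in $y_2$ give
\[
\nm{T_L}1\infty\le C(L_1L_2)^{1-m/2}\min\{1,L_2\}^{m/2}.
\]
Also $\nm{T_L}12\le C(L_1L_2)^{1/2}$ and $\nm{T_L}22\le C$. On the triangle spanned by these three points, interpolation gives
\[
\nm{T_L}pq\le C(L_1L_2)^{\frac1p+\frac{m-1}q-\frac m2}\min\{1,L_2\}^{\frac m2-\frac mq}.
\]

For $p=1$ and $q>\tau_0$, these bounds are summable in $L$. On the edge $\frac1p+\frac{m-1}q=\frac m2$ with $1<p\le2\le q$, they are uniformly bounded. Let $\Pi_L$ be slightly enlarged smooth product dyadic projections, so that $T_L=T_L\Pi_L$. On this edge, the product Littlewood-Paley inequalities and Minkowski's inequality give
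\[
\Big\|\sum_LT_Lf\Big\|_{L^q}^2\le C\sum_L\|T_Lf\|_{L^q}^2\le C\sum_L\|\Pi_Lf\|_{L^p}^2\le C\|f\|_{L^p}^2.
\]
Duality, interpolation and scaling finish the proof.

(b) We have $P\ge\xi_n^m$ and $P(\xi',0)=|\xi'|^m$, so $P$ is elliptic. Take a nonzero $\psi\ge0$ in $C_0^\infty((1,2))$. For large $R$, put
\[
g(\xi)=\psi(|\xi'|^2-\xi_n^2)\psi(\xi_n/R),\qquad f=\F(e^{-iP}g).
\]
Both $\int g$ and $|\operatorname{supp}g|$ are comparable to $R^{n-2}$. Moreover,
\[
|\partial_{\xi'}^\alpha\partial_{\xi_n}^j(e^{-iP}g)|\le C_{\alpha j}R^{|\alpha|+(m-1)j}.
\]
By Plancherel's theorem,
\[
\|(1+R^{-1}|x'|+R^{1-m}|x_n|)^nf\|_{L^2}\le CR^{(n-2)/2}.
\]
If $e^{iP(D)}$ maps $L^1$ to $L^q$ with $q>2$, then $K=\F^{-1}(e^{iP})\in L^q$. H\"older's inequality then yields
\[
cR^{n-2}\le\int g=\int Kf\le\|K\|_{L^q}\|f\|_{L^{q'}}\le CR^{\frac{n-2}2+(n+m-2)(\frac12-\frac1q)}.
\]
Hence $q\ge2(n+m-2)/m$. This number exceeds $\tau_0$ exactly when $(n-3)(m-2)>2$.
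\end{proof}

\section{Schr\"odinger equations with potentials}

Let $P$ be homogeneous with $\Sigma$ convex. Give $P(D)$ and the multiplication operator $V$ their maximal domains in $L^p$, and put $n_p=n|\frac12-\frac1p|$.

An operator $B$ \emph{generates a $\beta$-times integrated semigroup} if there is a strongly continuous, exponentially bounded family $S(t)$, $t\ge0$, such that
\[
(\lambda-B)^{-1}=\lambda^\beta\int_0^\infty e^{-\lambda t}S(t)\,dt\quad\text{for all large }\lambda.
\]
It generates an integrated \emph{group} if the same holds for $-B$. We use the following result of Hieber \cite{Hi}, in the form stated in \cite[Lemma 4.3]{ZYF}.

\begin{lemma}
If $1\le p<\infty$ and $\beta>n_p$, then $iP(D)$ generates a $\beta$-times integrated group on $L^p(\R^n)$, whose norm is at most $C|t|^\beta$.
\end{lemma}

Let $p_*=\min\{p,p'\}$ and
\[
J_p=\big\{s\in(\tfrac nm,\infty]\ \big|\ (\tfrac1{p_*},\tfrac1{p_*}-\tfrac1s)\in\Delta(\tau_0)\big\}.
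\]

\begin{theorem}
Let $1\le p<\infty$ and $\beta>n_p$. Let $V=V_1+V_2$ with $V_j\in L^{s_j}(\R^n)$ and $s_j\in J_p$. If $p\le2$, then $iP(D)+V$ generates a $\beta$-times integrated group on $L^p(\R^n)$. If $p>2$, the same holds for its extension $(-iP(D)+\overline V)^*$.
\end{theorem}

\begin{proof}
We sum the Neumann series of \cite{ZYF} on the time side, as a Dyson-Phillips series. Let $p\le2$. The two time directions are treated alike, so take $t>0$.

By Theorem 2.5 and H\"older's inequality, $W(t)=Ve^{itP(D)}$ extends to an operator on $L^p$ of norm at most $C\sum_jt^{-n/(ms_j)}$. It is strongly continuous for $t>0$, by density of $\mathcal S$. Since $s_j>n/m$, there is $\omega>0$ with
\[
\int_0^\infty e^{-\omega t}\|W(t)\|\,dt\le\tfrac12.
\]
Write $R_\lambda=(\lambda-iP(D))^{-1}$. Corollary 2.6 shows that the domain of $P(D)$ is contained in that of $V$. For $\lambda>\omega$ we have $VR_\lambda=\int_0^\infty e^{-\lambda t}W(t)dt$, and this operator has norm at most $\frac12$.

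Let $S_0$ be the family given by Lemma 6.1, and define
\[
S_{l+1}(t)f=\int_0^tS_l(t-s)W(s)f\,ds.
\]
Each $S_l$ is strongly continuous, and $\|S_l(t)\|\le C2^{-l}e^{\omega t}$. So $S=\sum_lS_l$ is strongly continuous and exponentially bounded. For $\lambda>\omega$,
\[
\lambda^\beta\int_0^\infty e^{-\lambda t}S(t)\,dt=R_\lambda\sum_{l\ge0}(VR_\lambda)^l=(\lambda-iP(D)-V)^{-1}.
\]

For $p>2$, apply this result on $L^{p'}$ to $-iP(D)+\overline V$, with an order $\beta_0\in(n_p,\beta)$. Convolution with $t^{\beta-\beta_0-1}/\Gamma(\beta-\beta_0)$ raises the order to $\beta$ and makes the families continuous in operator norm. Their adjoints have the required properties.
\end{proof}

We close with a comparison with \cite{ZYF}.

1) Theorem 2.4 there gives the range $\Delta(n/h)$ without two of its edges. Theorem 2.5 above gives all of $\Delta(\tau_0)$ and shows that no other pair is possible. For example, when $k=m=4$, the $L^1$-$L^q$ estimate was obtained there for $q>3n$. It holds if and only if $q>3$.

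2) Theorem 2.5 and Corollary 2.6 allow lower order terms, provided that $P$ remains convex. The constants do not depend on these terms.

3) For $1<p<2$, Theorem 4.4 there requires $s_j<(n/h)'p/(2-p)$ and $\beta>n_p+1$. In Theorem 6.2 these two conditions become $s_j\le\tau_0'p/(2-p)$ and $\beta>n_p$. The latter is the same condition as in Lemma 6.1 for the free equation.

\end{document}
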